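\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\K}{\mathbb K}
\newcommand{\KH}{\mathbb K\mathrm H^m}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Div}{\operatorname{div}}
\allowdisplaybreaks
\title[Sharp comparison on K\"ahler and quaternionic K\"ahler manifolds]{Sharp comparison and a threshold exponent for the Lane--Emden equation on K\"ahler and quaternionic K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the subcritical exponents for which the ground state of complex or quaternionic hyperbolic space is extremal among positive solutions of $-\Delta u=u^p$. Let $h$ be the volume entropy of the model. For $p\ge1+2/h$, the ground state bounds the height, the gradient and the Hermitian Hessian of every positive solution. This holds on complete K\"ahler manifolds with a lower bound for the bisectional curvature, and on complete quaternionic K\"ahler manifolds with no further curvature assumption. If the height or gradient bound is attained somewhere, the manifold is the model. For every $1<p<1+2/h$, the gradient comparison fails on the model itself. No such threshold occurs for real hyperbolic space.
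\end{abstract}
\maketitle

\section{Introduction}
Let $\K$ be $\mathbb C$ or $\mathbb H$, let $m\ge2$, and put
\[
k=\dim_{\mathbb R}\K,\qquad n=km,\qquad \epsilon=k-2,\qquad h=n+\epsilon .
\]
The hyperbolic space $\KH$, with sectional curvatures in $[-4,-1]$, has volume entropy $h$. Let $(M^n,g)$ be complete, connected and without boundary. For $\kappa>0$, we say that $M$ has \emph{type $(\K,\kappa)$} in the following two cases.
\begin{itemize}
\item $\K=\mathbb C$, the metric is K\"ahler, and its bisectional curvature is at least $-\kappa$:
\[
R(X,JX,JY,Y)\ge-2\kappa\bigl(|X|^2|Y|^2+\langle X,Y\rangle^2+\langle X,JY\rangle^2\bigr).
\]
\item $\K=\mathbb H$, the metric is quaternionic K\"ahler, and $\Ric=-(n+8)\kappa g$.
\end{itemize}
The space $\KH$ has type $(\K,1)$. So does every complete quaternionic K\"ahler manifold of negative scalar curvature, after scaling. Our subject is the equation
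\begin{equation}\label{eq:main}
-\Delta u=u^p,\qquad u>0,\qquad 1<p<\frac{n+2}{n-2}.
\end{equation}

\subsection{Comparison with a rank-one profile}
Sun \cite{Sun} proved that, under $\Ric\ge-(n-1)g$, the height and gradient of every solution of \eqref{eq:main} are bounded by those of the ground state of real hyperbolic space \cite{MS}. Equality characterizes that space. His theorem covers all subcritical exponents and mixtures of powers, and Hao and Wang \cite{HW} extended it to the $p$-Laplacian. Gradient comparisons at equal height go back to Modica \cite{Mo}; see Andrews and Xiong \cite{AX} for manifolds.

By Sun's rigidity statement, his bounds are never attained on the manifolds considered here. The natural candidate for an extremal is $\KH$, as it is in the Laplacian and spectral comparisons of Li--Wang \cite{LW}, Munteanu \cite{Mu} and Kong--Li--Zhou \cite{KLZ}. Our first result confirms this above an explicit exponent.

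\begin{theorem}\label{thm:gradient}
Let $1+2/h\le p<(n+2)/(n-2)$. Among the radial solutions of \eqref{eq:main} on $\KH$ there is one, $U=U(r)$, with largest central value $A=U(0)$. It has finite energy and decreases strictly to zero. If $M$ has type $(\K,1)$, then every solution of \eqref{eq:main} on $M$ satisfies
\begin{equation}\label{eq:gradient}
u\le A,\qquad |\nabla u|\le-U'\bigl(U^{-1}(u)\bigr).
\end{equation}
If either inequality is an equality at one point, then $M$ is isometric to $\KH$ and $u=U(d(o,\cdot))$ for some $o\in M$.
\end{theorem}

We assume neither growth conditions on $u$ nor an upper curvature bound. At the endpoint $p=1+2/h$ the profile is $U=(nh)^{h/2}\operatorname{sech}^hr$, and \eqref{eq:gradient} reads
\[
|\nabla\log u|^2+\frac hn\,u^{2/h}\le h^2 .
\]
In the K\"ahler case the endpoint is $p=1+1/m$, and the inequality is $|\nabla\log u|^2+u^{1/m}\le4m^2$.

\subsection{The Hessian estimate}
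Distance spheres in $\KH$ are not umbilic. For this reason Bochner's formula for the gradient defect contains a term that is linear in the Hessian and has no sign. We obtain Theorem~\ref{thm:gradient} as the trace of a second-order estimate.

Let $J_0$ be the identity, and let $J_1,\dots,J_{k-1}$ be the complex structure or a local standard basis of the quaternionic structure. The \emph{Hermitian part} of a symmetric two-tensor $S$ is
\[
S^\K(X,Y)=\frac1k\sum_{a=0}^{k-1}S(J_aX,J_aY).
\]

\begin{theorem}\label{thm:hessian}
In the setting of Theorem~\ref{thm:gradient}, the function $v=\log\cosh U^{-1}(u)$ is smooth and
\[
(\nabla^2v-\epsilon\,dv\otimes dv)^\K\le g .
\]
Equality holds identically for $u=U$ on $\KH$.
\end{theorem}

Matrix estimates of this kind originate with Hamilton \cite{Ha}. Cao and Ni \cite{CN} showed that on K\"ahler manifolds they require no control of the derivatives of curvature. Park \cite{Pa} proved a version for Green functions, and Ren \cite{Re} treated nonlinear heat equations. Theorem~\ref{thm:hessian} differs from these results in being exact on a nonlinear ground state in negative curvature. This requires a convexity property of a profile that is not explicit, which we establish in Section~\ref{sec:radial}.

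The proof uses the derivative of a test vector in the tensor maximum principle, as in Andrews \cite{An}. It also uses the continuation method of \cite{AX} and the strict-gap argument of \cite{Sun}, with the scale of the metric as parameter.

\subsection{The threshold}
The lower bound on $p$ cannot be improved.

\begin{theorem}\label{thm:failure}
Let $1<p<1+2/h$, and let $U$ be any radial solution of \eqref{eq:main} on $\KH$. There are a solution $u$ of \eqref{eq:main} on $\KH$ and a point at which
\[
u<U(0),\qquad |\nabla u|>-U'\bigl(U^{-1}(u)\bigr).
\]
\end{theorem}

Thus, in the subcritical range, gradient comparison with $\KH$ holds if and only if $p\ge1+2/h$. The solutions in Theorem~\ref{thm:failure} are periodic rows of widely separated peaks on a $\K$-line. The violation occurs near a point at infinity of this line, away from the two ends of the row. A real line has no such point, in agreement with \cite{Sun}. We do not decide whether the height bound alone remains true for $p<1+2/h$.

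\section{Radial models}\label{sec:radial}
On $\KH$ we use the variables $v=\log\cosh r$ and $s=\tanh^2r=1-e^{-2v}$. Primes denote $v$-derivatives, so $s'=2(1-s)$, and subscripts denote $s$-derivatives. Since $\Delta r=(n-1)\coth r+(k-1)\tanh r$, a radial function satisfies
\begin{equation}\label{eq:radial}
\Delta V=sV''+(n+\epsilon s)V'.
\end{equation}
Smooth radial functions are the smooth functions of $v\in[0,\infty)$. For $V>0$ with $V'<0$, set
\[
y=-\frac{V'}V,\qquad \alpha=-\frac{V''}{V'},\qquad \beta=\alpha-\epsilon,\qquad B=-\frac{\beta'}\beta .
\]
Note that $y'=y(y-\alpha)$.

\begin{proposition}\label{prop:profile}
Let $1+2/h\le p<(n+2)/(n-2)$. There is a radial solution $V\in H^1(\KH)$ of \eqref{eq:main} for which $y\ge h$ and $\beta\ge n$ are nonincreasing, and
\begin{gather}
0\le B\le\frac{2\beta}n-2,\label{eq:B}\\
\mathcal C(t):=kB+t\Bigl(B'-\frac\epsilon2B^2-\epsilon B\Bigr)\ge0\qquad(0\le t\le s).\label{eq:C}
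\end{gather}
\end{proposition}

For $p=1+2/h$, take $V=(nh)^{h/2}e^{-hv}$, which has $\beta=n$ and $B=0$. In the rest of this section $p>1+2/h$.

\subsection{An invariant class of profiles}
Let $\mathcal P$ be the class of smooth positive radial functions for which $sy$ is a nondecreasing concave function of $s\in[0,1)$ with limit $h$. For such a function $y$ is nonincreasing and $y\ge h$. Hence $\mathcal P\subset H^1$. The function $e^{-hv}$ belongs to $\mathcal P$.

\begin{lemma}\label{lem:class}
Let $V\in\mathcal P$, and let $Z$ be the radial solution of $-\Delta Z=V^p$ that vanishes at infinity. Then $Z\in\mathcal P$, and $\gamma=n+V^p/Z'$ is a concave function of $s$ that increases from $0$ to $n$.
\end{lemma}
\begin{proof}
Let $Y=-sV'/V$, $q=-V^p/Z'=n-\gamma$ and $\psi=(1-s)^{-1-h/2}V^p$. Integration of \eqref{eq:radial} gives
\[
\frac{1-s}q=\frac12\int_0^1t^{n/2-1}\frac{\psi(st)}{\psi(s)}\,dt,\qquad
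-\frac{s\psi_s}\psi=\frac{pY-(h+2)s}{2(1-s)} .
\]
The last numerator is concave and has a nonnegative limit at $s=1$, so the quotient is nondecreasing. It follows that $q/(1-s)$ is nonincreasing, with $q(0)=n$. In particular $q_s<0$, $q\to0$, and every tangent line $L$ to $q$ has its zero $s_0$ in $(0,1]$.

By \eqref{eq:radial}, $\mathcal A:=-sZ''/Z'=\gamma+\epsilon s$. Hence $2s(1-s)q_s/q=\mathcal A-pY$. On $(0,s_0)$ this becomes
\[
2s(1-s)\Bigl(\log\frac qL\Bigr)_s=\Phi-(q-L),\qquad
\Phi=n-L+\epsilon s-pY-\frac{2s(1-s)}{s-s_0}.
\]
The last term of $\Phi$ is $2s_0(1-s_0)/(s_0-s)$ plus an affine function, so $\Phi$ is convex. Suppose that $L$ is tangent at a point $s_1>0$ where $q_{ss}<0$. Then $\Phi(s_1)=0$ and $\Phi_s(s_1)<0$, so $\Phi>0$ on $[0,s_1)$. Thus $q-L$ is positive at $0$ and has positive derivative at each zero in $(0,s_1)$. This is impossible, because $q<L$ just to the left of $s_1$. Therefore $\gamma$ is concave.

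Now $\mathcal A$ is concave and increases from $0$ to $h$, so $\mathcal A/s$ is nonincreasing with limit $h$. For $\tilde y=-Z'/Z$, the formula
\[
\frac1{\tilde y(v)}=\int_v^\infty\exp\Bigl(-\int_v^w\frac{\mathcal A}s\Bigr)dw
\]
gives $h\le\tilde y\le\mathcal A/s$. Hence $\tilde y$ is nonincreasing, and $\widetilde Y=s\tilde y\le h$ tends to $h$.

Suppose that $\widetilde Y_s\ge0$ and $\widetilde Y_{ss}>0$ at some $s_1\in(0,1)$, and let $L$ be the tangent line there. Then $L(0)\ge0$, and
\[
2s(1-s)\Bigl(\log\frac{\widetilde Y}L\Bigr)_s=\widetilde\Phi+(\widetilde Y-L),\qquad
\widetilde\Phi=L-\mathcal A+2(1-s)-2s(1-s)\frac{L_s}L .
\]
The function $\widetilde\Phi$ is convex, since $L$ is constant or has its zero in $(-\infty,0]$. It vanishes at $s_1$ with positive derivative, so it is positive on $(s_1,1]$. Consequently $\widetilde Y>L$ on $(s_1,1)$, and $L(1)\le h$. This contradicts $\widetilde\Phi(1)=L(1)-h>0$.

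If $\widetilde Y_s$ were negative somewhere, it would be positive at a later point, because $\widetilde Y\le h=\lim\widetilde Y$. There would then be a point of the kind just excluded. Hence $\widetilde Y$ is nondecreasing and concave.
\end{proof}

\begin{lemma}\label{lem:existence}
The class $\mathcal P$ contains a solution of \eqref{eq:main}.
\end{lemma}
\begin{proof}
Let $\|\cdot\|$ be the Dirichlet norm, which on $\KH$ is equivalent to the $H^1$ norm. Starting from a multiple of $e^{-hv}$, define $V_j\in\mathcal P$ by
\[
\|V_j\|_{L^{p+1}}=1,\qquad -\Delta Z_j=V_j^p,\qquad V_{j+1}=Z_j/\|Z_j\|_{L^{p+1}} .
\]
The Dirichlet product of $Z_j$ and $V_j$ is $1$, and H\"older's inequality gives $\|Z_j\|^2\le\|Z_j\|_{L^{p+1}}$. Hence $\|V_{j+1}\|\le\|Z_j\|^{-1}\le\|V_j\|$. These numbers have a common limit $\Lambda>0$, and $\|Z_j-\Lambda^{-2}V_j\|\to0$.

Radial $H^1$ functions embed compactly in $L^{p+1}$. A subsequence therefore converges to a positive solution of $-\Delta V=\Lambda^2V^p$, which is smooth. The concave functions $-sV_j'/V_j$ lie between $hs$ and $h$, so they subconverge locally uniformly on $(0,1)$. Thus $V\in\mathcal P$, and a multiple of $V$ solves \eqref{eq:main}.
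\end{proof}

\subsection{Convexity of the ground state}
Fix this solution $V$. Lemma~\ref{lem:class} applies with $Z=V$. It shows that $\gamma=s\beta=n-q$ is concave in $s$, so $\beta\ge n$ and $B\ge0$. For $v>0$ put
\[
z=-\frac{q'}q=py-\alpha,\qquad c=\frac{\gamma'}\gamma=\frac{zq}\gamma>0 .
\]
Then $2+B+c=2/s$.

\begin{lemma}\label{lem:first}
One has $2+B\le2\beta/n\le z$.
\end{lemma}
\begin{proof}
Let $\Psi=z-2\beta/n$. The last identity gives $2+B=2\beta/n-\Psi q/\gamma$, so it suffices to prove $\Psi\ge0$. Put $a=1+2/n$ and $R_0=a\beta+\epsilon=py-\Psi$. From $\Psi'=py(y-\alpha)+a\beta B$ we obtain
\[
\Psi'+\Bigl(\frac{aq}s+\alpha-y-\frac{R_0}p\Bigr)\Psi
=R_0^2\Bigl(\frac1p-\frac{n-2}{n+2}-\frac{2+3\theta\epsilon}{R_0}+\frac{\epsilon(2+\theta\epsilon)}{R_0^2}\Bigr),
\qquad\theta=\frac2{n+2}.
\]
The last bracket is increasing in $R_0\ge2\epsilon$, and $R_0$ is nonincreasing in $v$. Hence the right side cannot pass from negative to positive values.

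The coefficient of $\Psi$ is asymptotic to $(n+2)/(2v)$ at zero and tends to $-(h+2)/p$ at infinity. The integrating factor $I$ therefore vanishes at both ends, and so does $I\Psi$. A negative value of $I\Psi$ would force the excluded change of sign.
\end{proof}

This proves \eqref{eq:B}. Since $\mathcal C$ is affine in $t$ and $\mathcal C(0)\ge0$, it remains to show that $\mathcal C(s)\ge0$. For $k=4$ this follows from
\[
\beta\,\mathcal C(s)=-(\gamma''+2\gamma')=-4(1-s)^2\gamma_{ss}.
\]
The next lemma completes the proof of Proposition~\ref{prop:profile}.

\begin{lemma}\label{lem:complex}
For $k=2$ one has $2B+sB'\ge0$.
\end{lemma}
\begin{proof}
Here $\alpha=\beta$. Put
\[
w=z-2,\qquad R=\alpha+z=py,\qquad \rho=z/R,\qquad e=1-2\rho,
\]
and define $D$ by $z'=z(w-B+D)$. Differentiating $c=zq/\gamma$, $B=2/s-2-c$ and $\rho$ gives
\begin{equation}\label{eq:system}
c'=-c(2+c+B-D),\quad B'=-B(2+c+B)-cD,\quad \rho'=\rho(1-\rho)(w+D).
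\end{equation}
Thus $2B+sB'=-scD$, and we must prove $D\le0$.

Lemma~\ref{lem:first} gives $B\le w$. The identity $\gamma''+2\gamma'=zq(D-B)$ gives $D\le B$. The quantity $\eta=B+y-\alpha=B+R'/R$ satisfies
\[
\eta=\rho(w+D),\qquad \eta'=B'+\alpha\eta+(\eta-B)^2 ,
\]
and the concavity inequality $(sy)''+2(sy)'\le0$ becomes
\begin{equation}\label{eq:concave}
\alpha\eta\le2(B-\eta)(1+c+\eta).
\end{equation}
Subtracting $(\rho w)'$ from $\eta'$, we find
\begin{equation}\label{eq:D}
(\rho D)'=\frac{N_1-BN_2}R+\Bigl(\alpha-2B+\eta+2\rho w-w-z-\frac c\rho\Bigr)\rho D,
\end{equation}
where
\[
N_1=(\alpha+2)zwe,\qquad N_2=Rc+2\alpha+zw>0 .
\]

Suppose that $(v_1,v_2)$ is a component of $\{D>0\}$. At infinity $\eta\to0$ and $w\to(p-1)h-2>0$, so $v_2<\infty$. At zero $D$ is bounded and $c\sim1/v$, so the integrating factor $I$ of \eqref{eq:D} tends to zero there. Hence $I\rho D$ vanishes at both $v_1$ and $v_2$. It follows that at some point
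\begin{equation}\label{eq:bad}
D>0,\qquad N_1=BN_2,\qquad (N_1-BN_2)'\le0 .
\end{equation}
We work at this point, where $w\ge B>0$ and $e>0$.

Put $K=1+c+\rho w$, so that $N_2=R(K+e)$ and $B=\rho we(\alpha+2)/(K+e)$. Since $\eta\ge\rho w$, inequality \eqref{eq:concave} implies $\rho w(\alpha+2K)\le2BK$. In particular $B\ge\rho w$. Together with $B\le w$, we obtain
\begin{equation}\label{eq:constraints}
K+e\ge\rho e(\alpha+2),\qquad \alpha+2(K+e)+\frac{\alpha e}K\le2e(\alpha+2).
\end{equation}
The second inequality forces $e>1/2$, so $\rho<1/4$ and $\alpha>3z>6$. If $\rho\ge1/5$, then $\rho e\ge3/25$ and $2e\le6/5$, whereas its left side exceeds
\[
\alpha+\frac53(K+e)+\frac K3+\frac\alpha{2K}>\alpha+\frac{\alpha+2}5+2 .
\]
Hence $\rho<1/5$, $e>3/5$ and $\alpha>4z$. Using the first inequality in \eqref{eq:constraints} and $\rho(\alpha+2)=2+(1-\rho)w$, we get
\[
\chi:=\frac{2\rho(1-\rho)}e<\frac8{15},\qquad
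\mu:=\frac{Rc+2\alpha}{N_2}=1-\frac{\rho w}{K+e}>\frac7{12},\qquad
c\ge\frac7{25}w-\frac25 .
\]
By \eqref{eq:system}, the logarithmic derivative of $N_1/(BN_2)$ is $\Xi_0+D\,\Xi_1$, where
\begin{align*}
\Xi_0&=2+c+\frac{2B}{\alpha+2}+\Bigl(2+\frac2w\Bigr)\mu(w-B)-\chi w
+\frac{Rc(2+c+2B-\rho w)+2\alpha B}{N_2},\\
\Xi_1&=\Bigl(2+\frac2w\Bigr)\mu-\chi+\frac cB-(1+\rho)\frac{Rc}{N_2}.
\end{align*}
The last term of $\Xi_0$ is at least $\mu B$, and $Rc/N_2\le\mu$. Therefore
\[
\Xi_0\ge(\mu-\chi)w>0,\qquad
\Xi_1\ge\frac7{15}+\frac7{6w}-\frac8{15}+\frac7{25}-\frac2{5w}>0 .
\]
This contradicts \eqref{eq:bad}.
\end{proof}

\section{Sharp comparison and rigidity}\label{sec:comparison}
\subsection{Hermitian Hessians}
A \emph{line} is a subspace $\Pi$ with orthonormal basis $e_a=J_ae$, $0\le a<k$. We write $X_\Pi$ for orthogonal projection to $\Pi$, and $\Delta_\Pi=\tr_\Pi\nabla^2$. A tensor $S=S^\K$ is a multiple of $g$ on each line, and the tangent space is an orthogonal sum of eigenlines of $S$. The parallel projection $S\mapsto S^\K$ has complement $S^\perp=S-S^\K$. The Lichnerowicz Laplacian $\Delta_L$ has the same leading term as $\Delta$.

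\begin{lemma}\label{lem:structure}
On a manifold of type $(\K,\kappa)$,
\begin{gather}
\sum_aR(e_a,X,X,e_a)\ge-\kappa\bigl(k|X|^2+(3k-4)|X_\Pi|^2\bigr),\label{eq:curv}\\
\Delta_L(\nabla^2\phi)^\K=(\nabla^2\Delta\phi)^\K,\qquad
\Div(\nabla^2\phi)^\K=\frac1k\,d\Delta\phi+\kappa\epsilon(m-1)\,d\phi .\label{eq:commute}
\end{gather}
If $S=S^\K$ has largest eigenvalue $\lambda$, with unit eigenvector $e$, then
\begin{equation}\label{eq:top}
(\Delta S)(e,e)\ge(\Delta_LS)(e,e)-2\kappa(n\lambda-\tr S).
\end{equation}
\end{lemma}
\begin{proof}
For a K\"ahler curvature tensor, the first Bianchi identity gives
\[
R(e,X,X,e)+R(Je,X,X,Je)=R(e,Je,JX,X).
\]
This is \eqref{eq:curv} for $k=2$. For $k=4$ we have $R=\kappa R_0+R_1$, where $R_0$ is the curvature tensor of $\KH$ and $R_1$ is of hyperk\"ahler type \cite[Chapter~14]{Be}. Apply the same identity to $R_1$, with $J=J_1$, at $e$ and at $J_2e$. The two right sides cancel, and $\kappa R_0$ gives equality in \eqref{eq:curv}.

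The operator $\Delta_L$ commutes with parallel projections, and
\[
(\Delta_L\nabla^2\phi-\nabla^2\Delta\phi)_{ij}=(\nabla_iR_{jl}+\nabla_jR_{il}-\nabla_lR_{ij})\phi_l .
\]
This vanishes for an Einstein metric. For a K\"ahler metric its Hermitian part vanishes, because the Ricci form is closed.

Commuting derivatives gives
\[
k\Div(\nabla^2\phi)^\K(X)=d\Delta\phi(X)+\Ric(\nabla\phi,X)+\sum_{a\ge1}\langle\Omega_a\nabla\phi,J_aX\rangle ,
\]
where $\Omega_a=\frac12\sum_iR(E_i,J_aE_i)$ for an orthonormal basis $E_i$. For $k=2$, $\Omega_1=-J\Ric$. For $k=4$, the tensor $R_1$ does not contribute and $\Omega_a=n\kappa J_a$. This proves \eqref{eq:commute}.

Finally, in an eigenbasis,
\[
(\Delta S-\Delta_LS)(e,e)=2\sum_i(\lambda-\lambda_i)R(E_i,e,e,E_i).
\]
Apply \eqref{eq:curv} to each eigenline orthogonal to $e$ to obtain \eqref{eq:top}.
\end{proof}

We use two known results for complete manifolds with $\Ric\ge-K_0g$. The first is Lu's estimate \cite{Lu}, see also \cite[Theorem~1.2]{Sun}: every solution of \eqref{eq:main} satisfies
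\begin{equation}\label{eq:Lu}
|\nabla\log u|^2+u^{p-1}\le C(n,p)K_0 .
\end{equation}
The second is the Omori--Yau principle \cite{Ya} in support form. If $\Theta$ is continuous and bounded above, there are points $x_j$ with $\Theta(x_j)\to\sup\Theta$ at which every smooth lower support function $\tilde\Theta$ satisfies $|\nabla\tilde\Theta|\le1/j$ and $\Delta\tilde\Theta\le1/j$. To see this, maximize $\Theta-\delta(1+r^2)^{1/2}$ for small $\delta$, where $r$ is the distance from a fixed point, and use Calabi's upper supports for $r$.

\begin{lemma}\label{lem:rough}
If $u$ solves \eqref{eq:main} on a manifold of type $(\K,1)$, then $(\nabla^2\log u)^\K$ is bounded.
\end{lemma}
\begin{proof}
The function $f=-\log u$ satisfies $\Delta f=|\nabla f|^2+u^{p-1}>0$. It suffices to bound the largest eigenvalue $\mu>0$ of $S=(\nabla^2f)^\K$. Extend an eigenvector $e$ by radial parallel transport, and put $\tilde\mu=S(e,e)$. By \eqref{eq:curv} and \eqref{eq:Lu},
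\[
\tfrac1k\Delta_\Pi|\nabla f|^2\ge2\mu^2+2\langle\nabla f,\nabla\tilde\mu\rangle-C,\qquad
\tfrac1k\Delta_\Pi u^{p-1}\ge-C\mu .
\]
Lemma~\ref{lem:structure} gives $\Delta\tilde\mu\ge\mu^2-C|\nabla\tilde\mu|-C$. If $\mu$ were unbounded, the Omori--Yau principle for $-\mu^{-1/2}$ would give points with $\mu\to\infty$, $|\nabla\tilde\mu|=o(\mu^{3/2})$ and $\Delta\tilde\mu\le o(\mu^2)$. This is a contradiction.
\end{proof}

\subsection{The defect tensor}
Let $V$ be the profile of Proposition~\ref{prop:profile}. Suppose that $M$ has type $(\K,\kappa)$ with $\kappa\le1$, and that $u\le V(0)$ solves \eqref{eq:main} on $M$. Then $v=V^{-1}(u)\ge0$ is smooth, since $V'(0)<0$. We evaluate $s$, $\beta$ and $B$ at this function, and put
\[
X=\nabla v,\qquad P=|X|^2-s,\qquad F=e^{-\epsilon v},\qquad \phi=\int_0^ve^{-\epsilon t}\,dt .
\]
Thus $F=1-\epsilon\phi$, and \eqref{eq:radial} gives $\Delta v=n+\epsilon s+\alpha P$. Define
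\begin{equation}\label{eq:W}
W=(\nabla^2\phi)^\K-Fg=F\bigl[(\nabla^2v-\epsilon\,dv\otimes dv)^\K-g\bigr],\qquad
\tau=\tr W=\beta FP .
\end{equation}
By \eqref{eq:commute},
\begin{equation}\label{eq:W-identities}
\Delta_LW=(\nabla^2\tau)^\K-\epsilon(nW-\tau g),\qquad
k\Div W=d\tau-(1-\kappa)\epsilon(n-k)F\,dv .
\end{equation}

\begin{lemma}\label{lem:bochner}
Let $\Pi$ be an eigenline of $W$ with eigenvalue $F\ell$, and let $e\in\Pi$ be a unit vector. Put $t=|X_\Pi|^2$,
\[
T=(\nabla^2v+2\,dv\otimes dv)^\perp,\qquad
\mathcal R=\sum_aR(e_a,X,X,e_a)+k|X|^2+(3k-4)t .
\]
Then
\begin{equation}\label{eq:bochner}
\begin{split}
\tfrac12\Delta_\Pi(F^2P)={}&kF(\nabla_XW)(e,e)-k\langle X_\Pi,\nabla(F^2P)\rangle+F^2(\tr_\Pi T^2+\mathcal R)\\
&-k(k-1)(1+t)F^2P+kF^2\ell\bigl(1+\ell+(k-1)s+2t\bigr).
\end{split}
\end{equation}
\end{lemma}
\begin{proof}
Write $S=\nabla^2\phi$, and note that $F^2P=|\nabla\phi|^2-F^2s$. The Ricci identity gives
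\[
\tfrac12\Delta_\Pi|\nabla\phi|^2=\tr_\Pi S^2+kF(\nabla_XW)(e,e)-k\epsilon F^2|X|^2+F^2\sum_aR(e_a,X,X,e_a).
\]
Let $Q=(dv\otimes dv)^\perp$, so that $S^\perp=F(T-kQ)$. If $C^\K=0$, then $\tr_\Pi(CQ)=C(X,X_\Pi)$. In particular $\tr_\Pi Q^2=(1-1/k)|X|^2t$. Hence
\[
\tr_\Pi S^2=kF^2(1+\ell)^2+F^2\tr_\Pi T^2-2kFS^\perp(X,X_\Pi)-k(k-1)F^2|X|^2t .
\]
Since $(F^2s)'=2F^2(1-(k-1)s)$ and $\Delta_\Pi v=k(1+\ell)+\epsilon t$, we also have
\begin{align*}
FS^\perp(X,X_\Pi)&=\tfrac12\langle X_\Pi,\nabla(F^2P)\rangle-F^2\bigl((k-1)s+\ell\bigr)t,\\
\tfrac12\Delta_\Pi(F^2s)&=F^2\bigl[k(1+\ell)(1-(k-1)s)-(3k-4)t+k(k-1)st\bigr].
\end{align*}
These four identities give \eqref{eq:bochner}.
\end{proof}

From now on $\ell$ denotes the largest eigenvalue of $W/F$.

\begin{lemma}\label{lem:inequality}
At each point where $\ell\le0$, there is a smooth lower support function $\tilde\ell$ for $\ell$ such that
\[
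\Delta\tilde\ell\ge2n(1-\kappa)s-C(|\ell|+|\nabla\tilde\ell|).
\]
The constant $C$ depends only on $V$.
\end{lemma}
\begin{proof}
At the point we have $\tau\le0$, so $t\le|X|^2\le s$. The quantities $\beta$, $B$ and $\ell\ge\beta P/n$ are bounded. Let $\Pi\ni e$ be a top eigenline, and put
\[
\nu=nF\ell-\tau,\qquad \zeta=\tfrac12(2+B)X_\Pi .
\]
Write $\zeta=J_\zeta e$, with $J_\zeta$ in the span of the $J_a$. Extend $e$ to a unit vector field whose derivative at the point is $\nabla_Ye=J_\zeta^*(Y-Y_\Pi)$. Set $\tilde\lambda=W(e,e)$ and $\tilde\ell=\tilde\lambda/F$. Each $\nabla_YW$ is Hermitian, and therefore
\[
\nabla\tilde\lambda=(\nabla W)(e,e),\qquad
\Delta\tilde\lambda=(\Delta W)(e,e)+4(\Div W)(\zeta)-4\nabla_\zeta\tilde\lambda-2\nu|\zeta|^2 .
\]
Let $\mathcal O$ denote terms bounded by $CF(|\ell|+|\nabla\tilde\ell|)$. Then $\nabla\tilde\lambda=\mathcal O$, $\nu=-\tau+\mathcal O$ and $\Delta\tilde\lambda=F\Delta\tilde\ell+\mathcal O$. From \eqref{eq:top} and \eqref{eq:W-identities},
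\begin{equation}\label{eq:first}
\begin{split}
kF\Delta\tilde\ell\ge{}&\Delta_\Pi\tau+2(2+B)\langle X_\Pi,\nabla\tau\rangle+\Bigl(k^2+\frac k2(2+B)^2t\Bigr)\tau\\
&-2(1-\kappa)\bigl(k\tau+\epsilon(n-k)(2+B)Ft\bigr)+\mathcal O .
\end{split}
\end{equation}
Next write $\tau=(\beta/F)\,F^2P$, where $\beta/F$ has logarithmic derivative $\epsilon-B$. The product rule and \eqref{eq:bochner} give
\[
\begin{split}
\Delta_\Pi\tau\ge{}&-2(2+B)\langle X_\Pi,\nabla\tau\rangle+2\beta F\mathcal R\\
&-\bigl[kB+k^2+t\bigl(B'+B^2+(k+2)B+2k\bigr)\bigr]\tau+\mathcal O .
\end{split}
\]
Insert this in \eqref{eq:first}. The terms in $\nabla\tau$ cancel, and \eqref{eq:curv} yields
\[
kF\Delta\tilde\ell\ge-\tau\,\mathcal C(t)+2(1-\kappa)F\Bigl[k\beta s+\bigl((3k-4)\beta-\epsilon(n-k)(2+B)\bigr)t\Bigr]+\mathcal O .
\]
The first term is nonnegative by \eqref{eq:C}. By \eqref{eq:B}, the coefficient of $t$ is at least $(3k-4-2\epsilon)\beta>0$. Since $\beta\ge n$, the lemma follows.
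\end{proof}

\begin{lemma}\label{lem:gap}
If $\kappa<1$ and $\ell\le0$ on $M$, then $\sup_M\ell<0$.
\end{lemma}
\begin{proof}
Since $-s\le P\le0$, we have $|\nabla s|\le2\sqrt s$ and $\Delta s\ge2n-Cs$. Suppose that $\sup\ell=0$, and apply the Omori--Yau principle to $\ell+\delta s$, with $\delta>0$. Along the resulting sequence,
\[
|\ell|\le\delta s+o(1),\qquad |\nabla\tilde\ell|\le2\delta\sqrt s+o(1).
\]
Lemma~\ref{lem:inequality} gives
\[
o(1)\ge2n(1-\kappa)s+\delta(2n-C\sqrt s)\ge n\delta+\bigl(2n(1-\kappa)-C'\delta\bigr)s ,
\]
with $C'$ independent of $\delta$. This is impossible for small $\delta$.
\end{proof}

\subsection{Comparison and rigidity}
\begin{proof}[Proof of Theorem~\ref{thm:hessian} and of the comparison in Theorem~\ref{thm:gradient}]
Set $U(r)=V(\log\cosh r)$ and $A=V(0)$. By \eqref{eq:Lu}, the number $\kappa_*=\min\{1,(A/\sup u)^{p-1}\}$ is positive. For $0<\kappa\le\kappa_*$, the metric $\kappa^{-1}g$ has type $(\K,\kappa)$ and carries the solution $u_\kappa=\kappa^{1/(p-1)}u\le A$. Its eigenvalue function is
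\[
\ell_\kappa=\kappa\,\lambda_{\max}\bigl((\nabla^2v_\kappa-\epsilon\,dv_\kappa\otimes dv_\kappa)^\K\bigr)-1,\qquad v_\kappa=V^{-1}(u_\kappa),
\]
where $\lambda_{\max}$ is taken with respect to $g$.

The inverse of $-\log V$ has bounded derivatives of orders one to three, because $y\ge h$ and $y,\alpha,B$ are bounded. By \eqref{eq:Lu} and Lemma~\ref{lem:rough}, $\sup_M\ell_\kappa$ is continuous in $\kappa$ and tends to $-1$ as $\kappa\to0$. Lemma~\ref{lem:gap} shows that it does not vanish for $\kappa<1$. It is therefore negative for all such $\kappa\le\kappa_*$.

If $\kappa_*<1$, then $\inf v_{\kappa_*}=0$. The inequality $n\ell\ge\beta P\ge-\beta s$ would give $\sup\ell_{\kappa_*}\ge0$. Hence $\kappa_*=1$, so $u\le A$, and $\ell_1\le0$ by continuity. This is the Hessian estimate. Its trace is $P\le0$, which is the gradient estimate.

Applied on $\KH$, the height bound shows that $U$ has the largest central value among radial solutions.
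\end{proof}

\begin{proof}[Proof of rigidity in Theorem~\ref{thm:gradient}]
Either equality gives $P=0$ at a point. Since $W\le0$, its eigenvalues are bounded in absolute value by $|\tau|$. Sum \eqref{eq:bochner} over a decomposition into eigenlines. On each compact set we obtain
\[
\Delta(F^2P)\ge2F^2|T|^2-C|\nabla(F^2P)|-C|F^2P| .
\]
The strong maximum principle gives $P\equiv0$. Hence $W\equiv0$ and $T\equiv0$, that is,
\begin{equation}\label{eq:rigid}
|\nabla v|^2=1-e^{-2v},\qquad
\nabla^2v=g-dv\otimes dv+\sum_{a\ge1}J_adv\otimes J_adv .
\end{equation}

The function $r=\operatorname{arcosh}e^v$ has unit gradient where it is positive. By completeness, its gradient lines reach a zero of $v$ in backward time $r$. Since $v$ is strictly convex, it has exactly one zero $o$, and $r=d(o,\cdot)$. This distance function is smooth away from $o$, so $\exp_o$ is a diffeomorphism.

By \eqref{eq:rigid}, $\nabla^2r$ equals $2\coth2r$ on the span of the vectors $J_a\nabla r$, $a\ge1$. It equals $\coth r$ on the orthogonal complement of the line of $\nabla r$. Both subspaces are parallel along radial geodesics. The Jacobi fields vanishing at $o$ are therefore those of $\KH$, and the two metrics agree in normal coordinates. Finally $u=V(v)=U(r)$.
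\end{proof}

\section{Failure of the comparison below the threshold}\label{sec:failure}
In this section $1<p<1+2/h$. Put
\[
\sigma=h/2,\qquad \vartheta=\sigma(p-1)\in(0,1),\qquad b=(n-k)/2=\sigma+1-k .
\]
We realize $\KH$ as the unit ball in $\K^m$, with points $x=(x_1,x^\perp)$ and $\varrho=1-|x|^2$. For $a$ in the ball and a unit $\theta\in\K$, set
\[
E_a(x)=\cosh^{-2}d(x,a)=\frac{\varrho(x)\varrho(a)}{|1-\langle x,a\rangle|^2},\qquad
P_\theta=\frac\varrho{|\theta-x_1|^2},\qquad \xi=\frac{|x^\perp|^2}\varrho .
\]
The functions $P_\theta^\sigma$ are Poisson kernels, and $E_a\le4\varrho(a)P_\theta$ for $a=(|a|\theta,0)$. The line $N=\{x^\perp=0\}$ is a totally geodesic real hyperbolic $k$-space of curvature $-4$, and $\xi=\sinh^2d(\cdot,N)$. Let $K=U(m-1)$ or $Sp(m-1)$ act on $x^\perp$.

In the coordinates $(x_1,\xi)$, for $K$-invariant integrands,
\begin{equation}\label{eq:product}
P_\theta=\frac{P_\theta(x_1,0)}{1+\xi},\qquad
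dV=c\,\xi^{b-1}(1+\xi)^{k-1}d\xi\,dV_N,\qquad dV_N=\frac{dx_1}{(1-|x_1|^2)^k}.
\end{equation}
Let $\mathcal G=(-\Delta)^{-1}$. By \eqref{eq:radial}, its kernel is
\begin{equation}\label{eq:green}
G(x,a)=c_0\sigma\int_0^{E_a(x)}t^{\sigma-1}(1-t)^{-n/2}dt ,
\end{equation}
and
\begin{equation}\label{eq:potential}
\mathcal G(E_a^\gamma)\le C_\gamma E_a^\sigma\qquad(\gamma>\sigma).
\end{equation}

\subsection{Periodic solutions}
\begin{lemma}\label{lem:periodic}
There are $K$-invariant solutions $u_l=\mathcal G(u_l^p)$ of \eqref{eq:main} on $\KH$, numbers $\delta_l\to0$, and probability measures $\mu_l$ on the unit sphere of $\K$, such that
\begin{equation}\label{eq:two-sided}
c\,\varrho^\sigma\le u_l/\delta_l\le C\int P_\theta^\sigma\,d\mu_l(\theta).
\end{equation}
The supports of $\mu_l$ shrink to $\{\pm i\}$, and locally uniformly
\[
u_l/\delta_l\longrightarrow H=c_+P_i^\sigma+c_-P_{-i}^\sigma,\qquad c_\pm>0 .
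\]
\end{lemma}
\begin{proof}
Let $\Gamma$ be the transvection of length $L\ge1$ along the geodesic with ends $(\pm i,0)$, and let $M_L=\KH/\langle\Gamma\rangle$. Transvections along geodesics of $N$ commute with $K$. The function $\frac12\log(1+\xi)$ descends to $M_L$. Its gradient has length at most one and its Laplacian is at least $2b$. Hence
\begin{equation}\label{eq:poincare}
\int_{M_L}|\nabla f|^2\ge b^2\int_{M_L}f^2 .
\end{equation}

Let $S_L$ and $S_\infty$ be the infima of $\|\nabla f\|_2^2/\|f\|_{p+1}^2$ over $K$-invariant functions on $M_L$ and on $\KH$. We apply concentration--compactness \cite{Li}. A bounded invariant sequence cannot concentrate far from $N$, because the orbits there meet arbitrarily many disjoint unit balls. Transvections act transitively on $N$, so $S_\infty$ is attained by some $Z>0$. On $M_L$, a concentration escaping along $N$ converges to a function on $\KH$. Thus $S_L$ is attained if $S_L<S_\infty$.

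To verify this inequality, put $Z_j=Z\circ\Gamma^j$ and $\widetilde Z=(\sum_jZ_j^{p+1})^{1/(p+1)}$. Then
\[
|\nabla\widetilde Z|^2\le\sum_j(Z_j/\widetilde Z)^{2p}\sum_j|\nabla Z_j|^2,\qquad \sum_j(Z_j/\widetilde Z)^{2p}<1 .
\]
Integration over a fundamental domain gives $S_L<S_\infty$. We obtain a solution $u$ on $M_L$ with
\[
\int u^{p+1}=\int|\nabla u|^2<S_\infty^{(p+1)/(p-1)} .
\]

The following bounds are uniform for large $L$. By \eqref{eq:poincare}, $\sup u^{p-1}\ge b^2$. By \eqref{eq:Lu}, $u$ and $|\nabla\log u|$ are bounded. For each $\eta>0$, the set $\{u\ge\eta\}$ therefore stays within bounded distance of $N$. Its diameter in $M_L$ is also bounded. Otherwise, as $L\to\infty$, we could extract two nonzero $K$-invariant $H^1$ solutions on $\KH$. Each would carry energy at least $S_\infty^{(p+1)/(p-1)}$, which is impossible.

Lift $u$ to the ball, and choose $a_j=\Gamma^ja_0\in N$ with $u(a_j)\ge c$. After a translation along the axis, their projections to it have arclength coordinates $t_j=(j-\frac12)L$, measured from the origin. Write $E_j=E_{a_j}$. Projection decreases distances, so $\sum_jE_j^\gamma\le C_\gamma$ for each $\gamma>0$. Consequently
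\begin{equation}\label{eq:sum}
\sum_jE_j^\gamma\le C\sup_jE_j^{\gamma'}\qquad(0<\gamma'<\gamma).
\end{equation}

Fix $\sigma/p<\gamma'<\gamma<\sigma$. By \eqref{eq:radial}, $-\Delta E_j^\gamma\ge4\gamma(\sigma-\gamma)E_j^\gamma$. By \eqref{eq:sum} and $p<2$, the sum $\sum_jE_j^\gamma$ belongs to $H^1(M_L)$. Outside a ball of fixed radius about $a_0$ in $M_L$, we have $u^{p-1}<\min\{b^2,4\gamma(\sigma-\gamma)\}$. Testing with $(u-C\sum_jE_j^\gamma)_+$ and using \eqref{eq:poincare} gives $u\le C\sum_jE_j^\gamma$.

Hence $u^p\le C\sum_jE_j^{\gamma'p}$, and \eqref{eq:potential} gives $\mathcal G(u^p)\le C\sum_jE_j^\sigma$. The harmonic function $u-\mathcal G(u^p)$ tends to zero at infinity in $M_L$, so it vanishes. Using \eqref{eq:green} for the lower bound, we conclude that
\begin{equation}\label{eq:peaks}
c\,(E_0^\sigma+E_1^\sigma)\le u\le C\sum_jE_j^\sigma .
\end{equation}

Put $\delta=\varrho(a_0)^\sigma=\varrho(a_1)^\sigma$. If $r_0$ is the distance from $a_0$ to the axis, then $\cosh2d(0,a_j)=\cosh2r_0\cosh2t_j$. Thus $\delta\to0$ as $L\to\infty$, and $\sum_j\varrho(a_j)^\sigma\le C\delta$. The points $a_j$ approach one end of the axis uniformly for $j\ge1$, and the other end for $j\le0$. Now \eqref{eq:two-sided} follows from \eqref{eq:peaks}.

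Along a sequence $L_l\to\infty$, the functions $u/\delta$ converge to a harmonic function comparable to $P_i^\sigma+P_{-i}^\sigma$. A positive harmonic function on $\KH$ is the Poisson integral of a unique positive measure \cite{AS}. Hence the limit has the stated form.
\end{proof}

\subsection{Expansion at a third boundary point}
Let $\varpi=|1-x_1|$, so that $\varrho+|x^\perp|^2\le2\varpi$. Define
\[
\mathcal K=P_1^{\sigma+1}\Bigl(\frac b{\sigma+1}-\xi\Bigr).
\]
This function satisfies $|\mathcal K|\le CP_1^\sigma/\varpi$.

\begin{lemma}\label{lem:expansion}
Let $f$ be $K$-invariant, with $\int\varrho^\sigma|f|\,dV\le1$. Suppose that $|f|\le\varrho^{\sigma p}\varpi^\gamma$ on $\{\varpi\le1/2\}$, where $\gamma\ge0$ and $\gamma+\vartheta\ne1$. Then, for small $\varpi$,
\[
\Bigl|\varrho^{-\sigma}\mathcal Gf-c_0\int P_1^\sigma f\,dV\Bigr|\le C\varpi^{\min\{\gamma+\vartheta,1\}} .
\]
If $\gamma+\vartheta>1$ and $\int P_1^\sigma f\,dV=0$, then
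\[
\lim_{t\uparrow1}\frac{(\varrho^{-\sigma}\mathcal Gf)(t,0)}{1-t}=c_0\sigma\int\mathcal Kf\,dV .
\]
\end{lemma}
\begin{proof}
Put $G_0(x,x')=c_0^{-1}\varrho(x)^{-\sigma}G(x,x')$. For $0<r\le1/2$, let $a=(1-r,0)$. Then $\varrho\le4rE_a$ on $\{\varpi\le r\}$, and $E_a\le2\varrho/r$ everywhere. By \eqref{eq:potential},
\begin{equation}\label{eq:near}
\int_{\{\varpi\le r\}}G_0(x,\cdot)\,\varrho^{\sigma p}\,dV\le Cr^\vartheta\qquad\text{for every }x .
\end{equation}
By Fatou's lemma, the same bound holds with $P_1^\sigma$ in place of $G_0(x,\cdot)$.

Now suppose that $\omega=\varpi(x)/\varpi(x')$ is small. Then $E_x(x')=O(\omega)$, and
\[
1-\langle x,x'\rangle=1-\bar x_1'+O(\varpi(x))-\langle x^\perp,x'^\perp\rangle .
\]
The last term is $O(\sqrt\omega\,\varpi(x'))$ and is odd in $x'^\perp$. Hence the part of $G_0(x,x')$ that is even in $x'^\perp$ equals $P_1^\sigma(x')(1+O(\omega))$. Only this part contributes to the integral against $f$. Use \eqref{eq:near} on $\{\varpi\le C\varpi(x)\}$ and on the dyadic regions outside it. This proves the first assertion.

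For $x=(t,0)$, expansion of \eqref{eq:green} gives, with the right side evaluated at $x'$,
\[
G_0(x,x')=P_1^\sigma\Bigl[1+\sigma(1-t)\Bigl(1-(1+\xi)P_1+\frac n{\sigma+1}P_1\Bigr)+O(\omega^2)\Bigr].
\]
Since $n-\sigma-1=b$, the coefficient of $1-t$ is $\sigma(P_1^\sigma+\mathcal K)$. The second assertion follows from \eqref{eq:near} and dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:failure}]
Integration of the radial equation shows that $U$ decreases strictly to zero. Suppose that the theorem is false. Then $|\nabla U^{-1}(u)|\le1$ on $\{u<U(0)\}$ for each solution $u=u_l$ of Lemma~\ref{lem:periodic}. We take $l$ large and write $\delta=\delta_l$.

Along the ray from the origin to $(1,0)$, parametrized by arclength $r$, we have $u\le Ce^{-hr}$. We also have $U^{-1}(u)\le r+C$ there. Hence $U=O(e^{-hr})$. The radial equation then gives $U=\mathcal G(U^p)$ and $U\sim c_U\cosh^{-h}r$, with $c_U>0$.

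By \eqref{eq:two-sided} and Lemma~\ref{lem:expansion}, $\varrho^{-\sigma}u$ has a limit at $(1,0)$, which is comparable to $\delta$. Choose $a=(-|a|,0)$ so that $U_a=U(d(a,\cdot))$ gives the same limit. Then $\varrho(a)^\sigma$ is comparable to $\delta$, so $U_a\le C\delta P_{-1}^\sigma$. Along a subsequence, $U_a/\delta$ converges to a positive multiple $H_0$ of $P_{-1}^\sigma$.

Apply Lemma~\ref{lem:expansion} to a fixed multiple of $f=(u^p-U_a^p)/\delta$. Its integral hypothesis follows from $u(0)+U_a(0)\le C\delta$, and $\int P_1^\sigma f\,dV=0$ by the choice of $a$. A bound $|u-U_a|\le C\delta\varrho^\sigma\varpi^\gamma$ on $\{\varpi\le1/2\}$ holds with $\gamma=0$. Each application of the lemma raises $\gamma$ by $\vartheta$, up to $1$; we lower $\gamma$ slightly if $\gamma+\vartheta=1$. After finitely many steps,
\begin{equation}\label{eq:contact}
|u-U_a|\le C\delta\varrho^\sigma\varpi\qquad\text{on }\{\varpi\le1/2\},
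\end{equation}
with $C$ independent of $l$. Therefore
\begin{equation}\label{eq:limit}
\lim_{t\uparrow1}\frac{(u-U_a)(t,0)}{\delta^p(1-t^2)^\sigma(1-t)}
=c_0\sigma\int\mathcal K\bigl((u/\delta)^p-(U_a/\delta)^p\bigr)\,dV .
\end{equation}

We claim that the last integral converges, as $l\to\infty$, to the absolutely convergent integral
\[
\mathcal I=\int\mathcal K(H^p-H_0^p)\,dV .
\]
On $\{\varpi\le1/2\}$ this follows from \eqref{eq:contact} and \eqref{eq:near}. Elsewhere $|\mathcal K|\le C\varrho^\sigma(1-|x_1|^2)$. By \eqref{eq:product} and $\vartheta<1$,
\[
\int\varrho^\sigma(1-|x_1|^2)P_\theta^{\sigma p}\,dV\le C\int_{|x_1|<1}|\theta-x_1|^{1-\vartheta-k}\,dx_1<\infty .
\]
By rotational symmetry, the tails of this integral are small uniformly in $\theta$. Jensen's inequality and \eqref{eq:two-sided} give uniformly small tails in \eqref{eq:limit}, which proves the claim.

By \eqref{eq:product}, $\mathcal I$ is a positive multiple of $\mathcal I_1\mathcal I_2$, where
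\begin{align*}
\mathcal I_1&=\int_0^\infty\Bigl(\frac b{\sigma+1}-\xi\Bigr)\frac{\xi^{b-1}\,d\xi}{(1+\xi)^{b+\sigma p+1}}
=b\,\mathrm B(b,\sigma p+1)\Bigl(\frac1{\sigma+1}-\frac1{\sigma p}\Bigr),\\
\mathcal I_2&=\int_NP_1^{\sigma+1}(H^p-H_0^p)\,dV_N ,
\end{align*}
and $\mathrm B$ is the beta function. The condition $p<1+2/h$ says exactly that $\mathcal I_1<0$.

To find the sign of $\mathcal I_2$, use half-space coordinates $(w,\eta)\in\mathbb R^{k-1}\times(0,\infty)$ on $N$, with $1$ at infinity and $P_1=\eta$. For $\theta\ne1$, the function $P_\theta^\sigma$ is a multiple of a horizontal translate of $\eta^\sigma(|w|^2+\eta^2)^{-\sigma}$. By \eqref{eq:contact}, $H/H_0\to1$ as $\eta\to\infty$. Hence $H$ is a convex combination, with positive weights, of two distinct horizontal translates of $H_0$. Strict convexity gives
\[
\int H^p\,dw<\int H_0^p\,dw\qquad\text{for every }\eta>0 .
\]
Thus $\mathcal I_2<0$, and $\mathcal I>0$.

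Fix $l$ so large that \eqref{eq:limit} is positive, and parametrize the ray from $a$ to $(1,0)$ by arclength $r$. Along it, $u>U(r)$ for large $r$, and $u/U(r)\to1$. So $U^{-1}(u)-r$ is eventually negative and tends to zero. By our assumption this function is eventually nonincreasing, which is a contradiction.
\end{proof}

\end{document}
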